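\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Sim}{{\rm Sim}}

\begin{document}

\title[Open Arithmetic Hyperbolic 5-Manifolds]
{The Minimum Volume of an Open Arithmetic Hyperbolic 5-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we prove that every open arithmetic hyperbolic 5-manifold,
orientable or not, has volume at least $7\zeta(3)/4$.
This is the volume of a manifold of Ratcliffe and Tschantz, and so the bound is sharp.
A comparison of covolumes with orders of finite subgroups
leaves two smaller candidates, $7\zeta(3)/8$ and $13\zeta(3)/8$.
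We exclude the first by studying parallel transport between cusp points,
and the second by means of the signature theorem.
\end{abstract}

\maketitle

\section{Introduction}

A problem going back to Siegel asks for the least volume
of a complete hyperbolic $n$-manifold.
In even dimensions, volume is proportional to Euler characteristic,
and the problem was solved in dimensions four [15] and six [7]
by finding manifolds of Euler characteristic $\pm1$.
In odd dimensions there is no such certificate of minimality.
The smallest orientable arithmetic 3-manifold was found by
T. Chinburg, E. Friedman, K. Jones, and A. Reid [5].
In this paper, we determine the least volume
of an open (that is, noncompact) arithmetic hyperbolic 5-manifold.

Let $\Gamma^5$ be the group of positive units of the form $x_1^2+\cdots+x_5^2-x_6^2$.
J. Ratcliffe and S. Tschantz [16] classified the smallest orientable manifolds
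defined by the congruence two subgroup of $\Gamma^5$,
and found that one of them covers a manifold of volume $7\zeta(3)/4=2.1035\ldots$.
They showed that this manifold is smallest among those whose group lies in $\Gamma^5$,
and suggested that it may be the smallest open hyperbolic 5-manifold.
It has remained the smallest known example, and it fibers over the circle [9].
The best lower bound that we are aware of is that of R. Kellerhals [10],
which gives $0.3922$ for each cusp.
The corresponding problem for orbifolds was solved by T. Hild [8],
and for arithmetic orbifolds of all odd dimensions $n\geq5$
by M. Belolipetsky and V. Emery [1].

Our main result, Theorem 4, is that
{\it every open arithmetic hyperbolic 5-manifold has volume at least $7\zeta(3)/4$}.
We assume nothing about orientability, congruence conditions,
or the commensurability class, and the proof does not use a computer.
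We do not treat nonarithmetic manifolds,
and so the suggestion in [16] is not settled in full.

The first half of the proof uses G. Prasad's volume formula [14]
in the manner of [1] and [3], together with the familiar fact
that the order of a finite subgroup divides the index of a torsion-free subgroup.
Two groups survive this test.
Each contains an isometry that is not rational,
and each has a subgroup index that is allowed by its finite subgroups
and would give a volume below $7\zeta(3)/4$.
The second half of the proof shows that
torsion-free subgroups of these indices do not exist.

Our conventions for quadratic forms follow O'Meara [13].
All lattices are integral for the quadratic form $Q$,
and $(x,y)=Q(x+y)-Q(x)-Q(y)$.
The roots of the lattices $A_n$ and $D_n$ have $Q=1$.
We write $U=\Z e+\Z f$ for the lattice with $Q(se+tf)=-st$,
and $U(m)$ for $U$ with its form multiplied by $m$.
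If $V$ is a rational quadratic space of signature $(5,1)$,
then $\Sim(V)$ is the group of isometries of $H^5$ induced by similitudes of $V$.
If $L$ is a lattice in $V$, then ${\rm O}^+(L)$ is the group
of automorphisms of $L$ that preserve $H^5$.
The reflection along a vector $u$ is denoted by $\rho_u$.

\section{Open Arithmetic Hyperbolic 5-Manifolds}

In this section, we bound the volume of an open arithmetic
hyperbolic 5-manifold $M=H^5/\Gamma$ from below in terms of local data.
There is a rational quadratic space $V$ of signature $(5,1)$ such that $\Gamma$
is commensurable with ${\rm O}^+(L)$ for any lattice $L$ in $V$; see \S3.1 of [1].
The group $\Gamma$ lies in the commensurator $\Sim(V)$.

Write $V=\Q U\perp V_0$.
Let $D$ be the discriminant of the field $\Q(\sqrt{\det V_0})$.
We call primes split, inert, or ramified according to their behavior in this field,
all primes being split if $D=1$.
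Let $S$ be the set of primes at which $V_0$ is anisotropic. These primes are split.
If $D=1$, then $V_0$ is the norm form of the definite quaternion algebra
ramified at $S$, and $|S|$ is odd.
The commensurability class of $\Gamma^5$ is given by $D=1$ and $S=\{2\}$.

The group $\Sim(V)$ acts on the building of ${\rm Spin}(V)$ at each prime $p$.
These buildings are as follows; see [4] and [17].
Each lattice below is taken with respect to either $Q$ or $pQ$.
\begin{itemize}
\item If $p$ is split and $p\notin S$, a chamber has four cyclically ordered vertices,
all given by unimodular lattices.
\item If $p\in S$, the building is a tree whose vertices are given by maximal lattices.
\item If $p$ is inert, a chamber has two {\it end} vertices, given by unimodular lattices,
and a {\it middle} vertex, given by a maximal lattice that is not unimodular.
\item If $p$ is ramified, a chamber has two end vertices, given by maximal lattices,
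and a middle vertex, given by a lattice $U(p)\perp K_p$ with $K_p$ maximal.
\end{itemize}

The group $\Gamma$ has bounded orbits in each building, and so fixes a point.
Hence $\Gamma$ permutes transitively the vertices of some simplex $F_p$.
As $\Gamma$ is finitely generated, we may assume that
$F_p$ is the vertex given by one fixed lattice for almost all $p$.
Choose a vertex of each $F_p$.
After multiplying $Q$ by a positive integer,
the chosen vertices are given by a lattice $L$ in $V$.
Let $m$ be the product of the ramified primes whose chosen vertex is a middle vertex.
The genus of $L$ has one class by strong approximation (see \S104 of [13]).
Hence
$$L\cong U(m)\perp K\quad\hbox{for every maximal lattice $K$ in $V_0$.}$$

Let $N$ be the subgroup of $\Sim(V)$ that fixes all the chosen vertices,
and let $\Lambda$ be the image in $N$ of their stabilizer in ${\rm Spin}(V)$.
Set $Z=\sum_{n\geq1}(\frac{D}{n})n^{-3}$.
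Prasad's formula, in the form given in \S2 of [1], states that
$$\vol(H^5/\Lambda)=\frac{D^{5/2}Z}{11520}\prod_p\lambda_p,$$
with $\lambda_p$ as in Table 1.
The entries for middle vertices come from counting neighbors.
An end vertex is adjacent to $(p^2+1)(p^3+1)$ middle vertices if $p$ is inert,
and to $(p^2+1)(p+1)$ if $p$ is ramified,
while a middle vertex is adjacent to $p+1$ end vertices of each type.

\begin{table}[ht]
\begin{tabular}{lllc}
prime & vertex & $\lambda_p$ & $c_p$\\ \hline
unramified & unimodular & $1$ & 1\\
ramified & end & $1$ & 2\\
in $S$ & any & $(p-1)(p^3-1)$ & 2\\
inert & middle & $(p^2+1)(p^2-p+1)$ & 2\\
ramified & middle & $p^2+1$ & 4
\end{tabular}
\vspace{.1in}
\caption{The local factors of the covolume of $N$}
\end{table}

The multiplier of an element of $N$ is positive and has even valuation
at each prime not dividing $m$.
The elements with square multiplier form the group ${\rm O}^+(L)$.
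The spinor norm of an orientation preserving element of ${\rm O}^+(L)$ is positive
and has even valuation wherever $L$ is unimodular,
and $\Lambda$ is the kernel of the spinor norm on these elements.
Hence $[N:\Lambda]\leq 2\prod c_p$, with $c_p$ as in Table 1. Therefore
$$\vol(H^5/N)\geq X/23040,\quad\hbox{where}\quad X=D^{5/2}Z\prod_p\lambda_p/c_p.$$
For $D=1$ and $S=\{2\}$, this bound is $7\zeta(3)/46080$,
in agreement with the volume of the smallest open orbifold [8].

Let $E$ be the set of primes for which $F_p$ has more than one vertex.
Table 2 lists the possibilities, with the number $d_p$ of vertices of $F_p$
and the number $a_p$ of simplices of the same type that contain the chosen vertex.

\begin{table}[ht]
\begin{tabular}{llcl}
prime & $F_p$ & $d_p$ & $a_p$\\ \hline
split, not in $S$ & two consecutive vertices & 2 & $(p+1)(p^2+1)$\\
split, not in $S$ & two opposite vertices & 2 & $(p^2+1)(p^2+p+1)$\\
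split, not in $S$ & a chamber & 4 & $(p+1)^2(p^2+1)(p^2+p+1)$\\
in $S$ & an edge & 2 & $p^2+1$\\
inert & two end vertices & 2 & $(p+1)^2(p^2-p+1)$\\
ramified & two end vertices & 2 & $(p+1)(p^2+1)$
\end{tabular}
\vspace{.1in}
\caption{The simplices $F_p$ for $p$ in $E$}
\end{table}

Set $n=[N:\Gamma\cap N]$. As $[\Gamma:\Gamma\cap N]\leq\prod d_p$, we have
\begin{equation}
\vol(M)\ \geq\ \frac{X}{23040}\cdot\frac{n}{\prod_{p\in E}d_p}.
\end{equation}
Let $\tau$ be the least common multiple of the orders of the finite subgroups of $N$.
Then $\tau$ divides $n$, since $\Gamma$ is torsion-free.
Also $\prod a_p$ divides $n$, since $\Gamma\cap N$ fixes the family $(F_p)$,
whose $N$-orbit is a union of $\Lambda$-orbits of size $\prod a_p$
by strong approximation.

Let $a_p'$ be the largest divisor of $a_p$ prime to 6, and set $\beta_p=a_p'/d_p$.
The number $p^2+1$ is divisible by neither 3 nor 4,
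and $p^2\pm p+1$ is divisible by neither 2 nor 9.
Hence $\beta_p\geq5/2$, except when $p=2$ is inert, in which case $a_p=27$.
If $p$ is split, then $\beta_p>5$ unless $p\leq3$ and $F_p$ is as in row 1 or 4 of Table 2.

\begin{lemma}
Let $\sigma=2^r3^s$ be a divisor of $\tau$ with $s\leq2$.
Then $\vol(M)>7\zeta(3)/4$ if either $X\sigma\geq48467$,
or $X\sigma\geq19387$ and $5$ divides $\tau$.
\end{lemma}
\begin{proof}
The index $n$ is divisible by $\sigma\prod a_p'$,
and by three times this number if 2 is an inert prime in $E$.
Hence $n/\prod d_p\geq\sigma$, and $n/\prod d_p\geq5\sigma/2$
if $E$ contains a prime other than an inert 2.
If $E$ contains no such prime and 5 divides $\tau$, then $n/\prod d_p\geq5\sigma$.
Now apply (1) and the inequality $23040\cdot7\zeta(3)/4<48467$.
\end{proof}

\section{Finite Subgroups}

In this section, we find enough torsion in $N$ to dispose of
all but two commensurability classes.
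Let $L_0=U\perp K$. Then $L_0$ is maximal, and $L\cong L_0$ if $m=1$.
All maximal lattices in $V$ are isometric.
Hence if a root lattice $R$ embeds in $V$,
its Weyl group $W(R)$ embeds in ${\rm O}^+(L_0)$.

By the Hasse--Minkowski theorem, $R$ embeds in $V$ whenever its rank is at most 3.
If its rank is 4, it embeds provided that $V\cong R\perp U$ over $\Q_p$
for each $p$ such that $D\det R$ is a square in $\Q_p$.
This condition is automatic if $R$ and $L_0$ are both unimodular at $p$.
The lattice $D_4$ is anisotropic only at 2, and $A_2\perp A_2$ only at 3.
Thus we have the following.
\begin{itemize}
\item[(a)] $W(D_4)$, of order 192, embeds in ${\rm O}^+(L_0)$
if $S=\{2\}$, or if $S=\emptyset$ and 2 is not split.
\item[(b)] $W(A_2\perp A_2)$, of order 36, embeds in ${\rm O}^+(L_0)$
if $S=\emptyset$ and 3 is not split.
\item[(c)] $W(A_4)$, of order 120, embeds in ${\rm O}^+(L_0)$
if $5D$ is a nonsquare in $\Q_p$ for $p=5$ and for each $p$ at which $L_0$ is not unimodular.
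\end{itemize}

Suppose $p$ divides $m$. The middle vertices adjacent to $L_0$ correspond to the
$(p+1)(p^2+1)$ singular points of a 5-dimensional quadratic space over ${\mathbb F}_p$,
namely $L_0/pL_0$ modulo its singular radical.
A subgroup of ${\rm O}^+(L_0)$ that fixes such a point for each $p$ dividing $m$
preserves a lattice in the genus of $L$, and so is conjugate into $N$.
This gives (d) below, and (e) follows from $L\cong U(m)\perp K$.
\begin{itemize}
\item[(d)] If $m=p$ is prime, every $p$-subgroup of ${\rm O}^+(L_0)$ is conjugate into $N$.
\item[(e)] $2|{\rm O}(K)|$ divides $\tau$ for every maximal lattice $K$ in $V_0$.
\end{itemize}
A rotation of order three in $W(A_2)$ fixes a subspace of dimension at least 3
in each of these spaces, and hence a singular point. Therefore 3 divides $\tau$.
As $V_0$ represents 1, we can choose $K$ to contain a root,
and then 8 divides $\tau$ by (e).
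Thus 24 always divides $\tau$, and Lemma 1 applies whenever $X\geq2020$.

We now list the cases with $X<2020$.
Call $p$ {\it exceptional} if it belongs to one of the last three rows of Table 1.
If $D$ has $t$ prime factors and there are no exceptional primes, then
$$X>0.846\,D^{5/2}/2^t,$$
since $Z\geq\zeta(6)/\zeta(3)$.
The right side exceeds 2020 for all discriminants $D\geq37$.
(Here $t=1$ for $D=37$, $t\leq2$ for $D<60$, $t\leq3$ for $D<420$,
and always $2^t\leq2\sqrt D$.)
An exceptional prime $p=2,3,5,\ldots$ multiplies this bound by
$7/2,26,248,\ldots$ if $p\in S$, by $15/2,35,273,\ldots$ if $p$ is inert,
and by $5/2,5,13,\ldots$ if $p$ is ramified.
If $D=1$, then $Z=\zeta(3)$.
Apart from $D=1$ with $S=\{2\}$ or $\{3\}$,
the remaining cases are those in Table 3.

\begin{table}[ht]
\begin{tabular}{llrrcl}
$D$ & exceptional primes & $X>$ & $\sigma$ & $5\mid\tau$ & reason\\ \hline
1 & 5 & 298 & 72 & yes & (c), (e)\\
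1 & 7 & 1233 & 24 & yes & (c)\\
5 & none & 23 & 1152 & yes & (b), $D_5$\\
5 & 2 & 177 & 576 & & (a), (b)\\
5 & 3 & 827 & 192 & & (a)\\
5 & 5 & 307 & 96 & yes & (e)\\
8 & none & 76 & 576 & yes & (a), (b), (c)\\
8 & 2 & 191 & 384 & & (d), $D_5$\\
12 & none & 105 & 576 & & (a), (b)\\
12, 24 & 2 & 263 & 192 & & (a), (d)\\
12 & 3 & 527 & 144 & & (b), (d), (e)\\
12 & 2 and 3 & 1318 & 48 & & (e)\\
13, 21, 24, 28, 29 & none & 257 & 192 & & (a)\\
13, 17 & 2 & 1764 & 192 & & (a)\\
17, 33 & none & 504 & 72 & yes & (b), (c)
\end{tabular}
\vspace{.1in}
\caption{The cases not covered by $\sigma=24$}
\end{table}

Each value of $\sigma$ in Table 3 comes from the stated reasons,
the divisor 24, and the following remarks.
If $D=1$ and $S=\{5\}$, take $K$ to be a maximal order containing a cube root of unity.
Left and right multiplication by this root show that 9 divides $|{\rm O}(K)|$.
If $K$ has determinant 5 or 8, then $K$ is $A_4$ or $A_3\perp A_1$; see [12].
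We have $|{\rm O}(A_4)|=240$.
In both cases, $L_0$ contains $D_5$, whose Weyl group has order 1920.
To see this, adjoin $f-e$ to the extended Dynkin diagram of $K$,
whose extending roots are $e-r$ with $r$ a highest root.
If $D=12$, then $A_1\perp A_1$ embeds in $V_0$ in the rows concerned,
because an obstruction can only occur where $-12$ is a square in $\Q_p$,
and both $K$ and $A_1\perp A_1$ are unimodular at such primes.
Hence 16 divides $\tau$ by (e).

Lemma 1 applies to every row of Table 3. This proves the next theorem.

\begin{theorem}
An open arithmetic hyperbolic 5-manifold has volume greater than $7\zeta(3)/4$
unless $D=1$ and $S=\{2\}$ or $\{3\}$.
\end{theorem}

\section{Two Commensurability Classes}

Now suppose that $D=1$ and $S=\{q\}$ with $q=2$ or 3.
Then $N={\rm O}^+(L)$ and $L=U\perp\cO$, where $\cO$ is a maximal order.
For $q=2$, it is the Hurwitz order, which is isometric to $D_4$.
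For $q=3$, it is $\Z[\omega]+\Z[\omega]j$, where $\omega$ is a cube root of unity,
$j^2=-1$, and $j\omega=\bar\omega j$. This order is isometric to $A_2\perp A_2$.
The group ${\rm O}(\cO)$ has order 1152 or 288.
By (c) and (e), we have $n=11520\nu$ or $n=2880\nu$ for some integer $\nu$.
Then (1) becomes
$$\vol(M)\geq v_q\,\nu/\textstyle\prod d_p,
\quad\hbox{where}\quad v_2=7\zeta(3)/4\ \hbox{ and }\ v_3=13\zeta(3)/4.$$

As $\prod a_p'$ divides $5\nu$, we have $\nu/\prod d_p\geq\frac15\prod\beta_p$.
Therefore $\vol(M)\geq v_q$ unless $E=\{p\}$ with $p\leq3$,
the simplex $F_p$ is as in row 1 or 4 of Table 2, and $\nu=1$.
Assume that we are in this case.

The group $N$ is transitive on the edges of this kind at the vertex $L$.
There are $p^2+1$ of them if $p=q$.
If $p\neq q$, there are $2(p+1)(p^2+1)$,
of two types that are interchanged by a reflection.
So we may assume that $F_p$ joins $L$ to
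$$L'=\Z e+p\Z f+\cO\alpha,$$
where $\alpha$ is the element of norm $p$ given in Table 4.
The similitude
$$\phi:\quad e\mapsto pf,\quad f\mapsto e,\quad x\mapsto x\alpha\quad(x\in\cO)$$
has multiplier $p$, maps $L$ to $L'$, and maps $L'$ to $pL$.
Let $G_{q,p}$ be the group generated by $\phi$ and the stabilizer of $L'$ in $N$.
Then $\Gamma$ is a subgroup of $G_{q,p}$ that is not contained in $N$,
and its index is as in Table 4.

\begin{table}[ht]
\begin{tabular}{cclrr}
$q$ & $p$ & $\alpha$ & $[N:N\cap G_{q,p}]$ & $[G_{q,p}:\Gamma]$\\ \hline
2 & 2 & $1+i$ & 5 & 2304\\
2 & 3 & $i+j+k$ & 80 & 144\\
3 & 3 & $2\omega+1$ & 10 & 288\\
3 & 2 & $1+j$ & 30 & 96
\end{tabular}
\vspace{.1in}
\caption{The four remaining groups}
\end{table}

The stabilizer in $G_{q,p}$ of the geodesic from $e$ to $f$ is finite and contains $\phi$.
Its order is twice that of the stabilizer of $\cO\alpha$ in ${\rm O}(\cO)$.
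This order is 2304 for $G_{2,2}$ and 576 for $G_{3,3}$.
For $G_{2,3}$ it is divisible by 32,
since $\cO\alpha/3\cO$ is one of only eight totally singular planes in $\cO/3\cO$.
Hence the second and third rows of Table 4 are impossible,
and we have the following lemma.

\begin{lemma}
If $D=1$ and $S=\{q\}$, with $q=2$ or $3$, then $\vol(M)\geq v_q$
unless $\Gamma$ is conjugate to a subgroup of index $2304$ in $G_{2,2}$
or of index $96$ in $G_{3,2}$.
\end{lemma}

These two exceptions would have volumes $7\zeta(3)/8$ and $13\zeta(3)/8$.

\section{Geometry of the Group $G_{2,2}$}

In this section and the next, $G=G_{2,2}$ and $\cO$ is the Hurwitz order.
We use the upper half-space model with boundary $\HH\cup\{\infty\}$,
where $\infty$ corresponds to $e$ and a quaternion $x$ to $|x|^2e+f+x$.
The stabilizer of $\infty$ in $G$ is $\cO\rtimes W$,
where $W={\rm O}(\cO)$ is the Weyl group of type $F_4$, and
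$$\phi(x)=x(1+i)/(2|x|^2).$$

We call the 24 units of $\cO$ {\it lattice roots},
and their products with $(1+i)/\sqrt2$ {\it hole roots}.
The roots of each kind fall into three {\it frames},
a frame being an orthonormal basis together with its negatives.
The lattice frames are $\cE_0=\{\pm1,\pm i,\pm j,\pm k\}$
and two frames $\cE_+,\cE_-$ made up of the units $(\pm1\pm i\pm j\pm k)/2$.
The hole frames are
$$\cH_i=\{(\pm1\pm i)/\sqrt2,\ (\pm j\pm k)/\sqrt2\}$$
and the analogous sets $\cH_j$ and $\cH_k$.
The reflection in a root preserves the frame of that root,
interchanges the other two frames of the same kind,
and preserves each frame of the other kind.

The Delaunay tessellation of $\cO$ consists of regular cross polytopes.
Their centers, the {\it holes}, form three cosets of $\cO$, one for each hole frame.
The vertices of the cross polytope centered at $c$ are the points $c+v/\sqrt2$
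with $v$ in the frame of $c$.
We call the cells of dimensions 1, 2, 3 of this tessellation
{\it segments}, {\it faces}, and {\it tetrahedra}.
A segment has the form $\{x,x+u\}$ with $u$ a lattice root.
A face has one side in each lattice frame.
A segment lies in eight faces and in a cross polytope of each frame.

The images of $\infty$ under $G$ are the {\it cusp points}.
The images of the geodesics $(\infty,0)$ and $(0,1)$
are the {\it main edges} and the {\it cross edges}.
The images of the ideal triangle with apex $\infty$ and base $(0,1)$
are the {\it triangles}.
The map $\phi$ takes this triangle to the one with apex $0$ and base $(\infty,(1+i)/2)$,
and the reflection $x\mapsto1-\bar x$ in $G$ reverses its base. It follows that
\begin{itemize}
\item the main edges from $\infty$ end at the points of $\cO$,
and the cross edges from $\infty$ end at the holes;
\item the triangles with apex $\infty$ correspond to the segments;
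\item there are eight triangles with base $(\infty,c)$,
whose apexes are the vertices of the cross polytope centered at $c$.
\end{itemize}

For a cusp point $a$, let $T_a$ be the space of parallel vector fields
on a horosphere based at $a$.
The group $G$ carries the roots in $T_\infty=\HH$ to roots in each $T_a$.
Parallel transport of normal vectors along an edge $(a,b)$
gives an isometry from $T_a$ to $T_b$, which we call {\it transport}.
Transport along a main edge interchanges the two kinds of roots,
since $\phi$ is an inversion reversing $(\infty,0)$
followed by right multiplication by $(1+i)/\sqrt2$.
Transport along a cross edge preserves each kind,
since the edge is reversed by a reflection in $G$.

At each of its vertices, a triangle has a {\it direction}, which is a root up to sign.
Transport along the sides matches these directions.
The directions of the eight triangles with a given base form a hole frame at either end,
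which we call the frame of the cross edge.
Transport around a triangle fixes the vectors normal to its plane
and reverses the normal vector within its plane.
Hence it is the reflection in the direction of the triangle.

\section{Torsion-Free Subgroups of Index 2304}

Suppose that $\Gamma$ is a torsion-free subgroup of $G$ of index 2304.
The stabilizer of a main edge in $G$ has order 2304,
and so $\Gamma$ acts simply transitively on the main edges.
No element of $\Gamma$ reverses an edge.
Let $\Pi$ be the stabilizer of $\infty$ in $\Gamma$,
and let $\Phi\subset W$ be the group of linear parts of $\Pi$.
As $\Pi$ acts freely on $\HH$, every element of $\Phi$ fixes a nonzero vector.

Suppose that the ends of a main edge were inequivalent under $\Gamma$.
Then $\Pi$ would have one orbit on $\cO$, and hence three orbits of holes.
The two ends of a cross edge would be equivalent, being joined to a common apex,
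and so the orbits of holes would come in pairs, which is absurd.

Therefore $\Gamma$ is transitive on the cusp points and $\Pi$ has two orbits on $\cO$.
Hence $\Pi$ has 6 orbits of holes and 24 orbits of segments,
and $\Gamma$ has three orbits of cross edges, which we call {\it families}.
A segment $\{x,y\}$ belongs to the family of the cross edge $(x,y)$,
and a hole $c$ to the family of $(\infty,c)$.
Each family contains exactly 2 orbits of holes and 8 orbits of segments.

Let $w$ be a line, plane, or frame in $T_\infty$ that is preserved by $\Phi$.
Then $w_{\gamma\infty}=\gamma w$, for $\gamma$ in $\Gamma$,
defines such an object $w_a$ at every cusp point $a$.
For $x$ in $\cO$, let $\theta(x)$ be the transport of $w_x$ to $\infty$.
We call the $\Pi$-equivariant function $\theta$ the {\it field} of $w$.
Going around triangles gives two rules.
\begin{itemize}
\item[(R1)] Transport $w_{x+u}$ along the cross edge $(x,x+u)$ to $x$.
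Then transport to $\infty$ takes the two objects at $x$
to $\theta(x)$ and $\rho_u\theta(x+u)$,
and takes the frame of the cross edge to the frame of $u$.
Thus the position of this pair relative to the frame of $u$
depends only on the family of the segment, up to the order of the pair.
\item[(R2)] Let $x=c+v/\sqrt2$ be a vertex of the cross polytope centered at $c$,
and let $w'$ be the transport of $w_c$ along $(c,\infty)$.
Then the transport of $w_c$ to $\infty$ by way of $x$ is $\rho_vw'$.
If $w$ is a line, then $\theta(x)$ makes the same angle $\psi$
with $w$ and with $\rho_vw'$, and $\psi$ does not depend on $x$,
because $\Gamma$ is transitive on the main edges.
\end{itemize}

\begin{lemma}
Suppose that $\Phi$ preserves a hole frame $w$.
\begin{enumerate}
\item The field of $w$ is either constant, or omits exactly one lattice frame
and is constant along the segments of that frame.
\item There is a $\Gamma$-invariant choice of a lattice frame and a hole frame
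at each cusp point such that transport along main edges
takes chosen frames to chosen frames.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an end $a$ of a cross edge {\it marked} if $w_a$ is the frame of the edge.
The holes with frame $w$ form two $\Pi$-orbits,
and so exactly two of the six ends of the three families are marked.
The end $x$ of $(x,x+u)$ is marked if and only if $u\in\theta(x)$.

Suppose first that the marked ends belong to the same family.
Then $u\in\theta(x)$ implies $\theta(x+u)=\theta(x)$.
The three lattice frames span distinct sublattices of index two,
and any coset of one meets any coset of another.
Hence $\theta$ is constant.
For (2), choose $w$ and the value of $\theta$.

Otherwise two families have one marked end each, and $\theta$ changes along their segments.
For a segment of the third family, $\theta(x)$ and $\theta(x+u)$ are among
the two frames interchanged by $\rho_u$.
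By (R1), $\theta$ changes along all the segments of this family or along none.
It cannot change along every segment, since a tetrahedron has four vertices.
Thus $\theta$ changes along exactly two thirds of the orbits of segments.

Now $\theta$ is not constant on any face,
since otherwise one side of the face would have two marked ends.
Hence $\theta$ changes along at least two sides of each face,
and so, on averaging, along exactly two.
Therefore $\theta$ takes two values, twice each, on every tetrahedron.
Tetrahedra with a common face carry the same two values,
and so $\theta$ omits exactly one frame $\cE$.
The segments of frame $\cE$ have no marked end, and so they form the third family.
This proves (1).

The frame $\cE$ is preserved by $\Phi$. Let $\eta$ be its field.
A cross polytope with vertex $x$ belongs to the third family
if and only if its frame is $\eta(x)$.
As each segment lies in a cross polytope of each frame, $\eta$ is constant.
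For (2), choose $\cE$ and the value of $\eta$.
\end{proof}

We next study the case where $\Phi$ preserves the line spanned by a lattice root.
Choose coordinates so that this line is $w=\R1$.
Then $\theta(x)$ is spanned by a hole root, and $\psi$ is $\pi/4$ or $\pi/2$.
Write $\kappa(x)=i,j,k$ according as $\theta(x)$ lies in $\cH_i,\cH_j,\cH_k$.
There are two possible values of $\theta(x)$ in each hole frame.
In $\cH_i$ they are $\R(1\pm i)$ if $\psi=\pi/4$, and $\R(j\pm k)$ if $\psi=\pi/2$.
Thus $\kappa(x)=i$ if and only if $\theta(x)$ makes the angle $\psi$ with $\R i$.

Relative to the frame of a cross edge, each of the lines $w$ and $w'$
has exactly two nonzero coordinates, which we call its support.
We say that the family has type I if $w=w'$,
type II if $w\neq w'$ and the supports are equal,
type III if the supports are disjoint, and type IV otherwise.
The lines lie in different frames exactly in type IV. By (R1), we have the following.
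\begin{itemize}
\item A segment has type IV if and only if $\kappa$ changes along it.
\item A segment $\{x,x+u\}$ with $u\in\cE_0$ and $\kappa(x)=\kappa(x+u)$
has type I if $\theta(x+u)=\rho_u\theta(x)$, and has type II otherwise.
\end{itemize}

The vertices of a cross polytope with frame $\cH_i$ form two unit squares:
a {\it steep} square parallel to $\R+\R i$, and a {\it level} square parallel to $\R j+\R k$.
The segments joining the two squares include segments of both frames $\cE_\pm$.
Rule (R2) gives the following for such a cross polytope,
and likewise for the other two frames.
\begin{itemize}
\item In type I, $w'=\R1$, and $\kappa=i$ on the steep square.
\item In type II, $w'=\R i$, and $\kappa=i$ on the level square.
\item In type III, $w'$ is $\R j$ or $\R k$,
and $\kappa=j$ on one square and $\kappa=k$ on the other.
\item In type IV, opposite vertices with the same $\kappa$ have the same $\theta$.
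Indeed $\rho_vw'$ lies in $\cE_\pm$, and so is perpendicular
to just one of the two possible values of $\theta$ in each hole frame.
\end{itemize}

\begin{lemma}
If $\Phi$ preserves $\R1$, then $\kappa$ is constant along some segment of frame $\cE_0$,
and $\kappa$ omits a value on each of the two cosets of $\Z+\Z i+\Z j+\Z k$ in $\cO$.
\end{lemma}
\begin{proof}
Not every segment has type IV, since a tetrahedron has four vertices.
Hence $\kappa$ is constant on some square.
The sides of this square have frame $\cE_0$, and so some family has type I or II.

Each point of $\cO$ is a vertex of four steep squares of each hole frame.
Hence there are eight $\Pi$-orbits of pairs consisting of a steep square
and a vertex $x$ of it such that the frame is $\cH_{\kappa(x)}$.
A family of type I supplies all eight.
So if such a family exists, $\kappa(x)=i$ implies that $\kappa=i$
on the four steep squares of frame $\cH_i$ at $x$, and hence on $x+\Z+\Z i$.
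The same holds for $j$ and $k$.
Suppose that $x,y,z$ lie in one coset and have $\kappa=i,j,k$, respectively.
Take a point $t$ of this coset with the $i$-coordinate of $y$,
the $j$-coordinate of $z$, and the $k$-coordinate of $x$.
If $\kappa(t)=i$, then $t+\Z+\Z i$ meets $z+\Z+\Z k$, which is impossible.
The other two values of $\kappa(t)$ are excluded in the same way.

If there is a family of type II, the same count for level squares shows that
$\kappa(x)=i$ implies $\kappa=i$ on $x+\Z j+\Z k$, and likewise for $j$ and $k$.
Hence $\kappa$ is constant on each layer ${\rm Re}\,x={\rm const}$.
Count the orbits of directed segments along which $\kappa$ is constant.
From each of the two orbits of points $x$, we get 6 within the layer of $x$,
8 for each adjacent layer with the same value,
and 1 for each of $x\pm1$ with the same value.
The total is $12+8a+b$, with $a$ an integer and $0\leq b\leq4$.
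Each family contributes 0 or 16, and so $b=4$.
Thus $\kappa(x+1)=\kappa(x)$ for all $x$, and $\kappa$ is constant on each coset.
\end{proof}

\begin{lemma}
The group $\Phi$ preserves a hole frame.
\end{lemma}
\begin{proof}
Suppose not. Then some element $g$ of order three in $\Phi$ permutes the hole frames cyclically.
As $g$ has a fixed vector, it is a rotation in a plane spanned by hole roots.
Its fixed plane contains three lines of lattice roots, and $g$ preserves each lattice frame.
A Sylow 3-subgroup of $W$ has order 9 and contains elements with no fixed vector.
Hence $\langle g\rangle$ is a Sylow subgroup of $\Phi$.

We claim that $\Phi$ preserves the line of a lattice root.
The group $W$ acts on the six frames through $S_3\times S_3$.
The kernel consists of the maps $x\mapsto axb^{-1}$
with $a,b$ in the quaternion group $\cE_0$.
Let $\Phi_0$ be the intersection of $\Phi$ with this kernel.
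In an element of $\Phi_0$, we have $a=1$ if and only if $b=1$,
and so $\Phi_0$ has order 1, 2, or 4.

If $|\Phi_0|=1$, then $\Phi$ embeds in $S_3\times S_3$ and $\langle g\rangle$ is normal.
So $\Phi$ permutes the three root lines fixed by $g$ through a 2-group, and preserves one.
If $|\Phi_0|=2$, the fixed plane of $\Phi_0$ contains hole roots from exactly one frame.
Then $g$ preserves this frame, which is not the case.
If $|\Phi_0|=4$, then $b\mapsto a$ is an automorphism of $\cE_0$,
and so is conjugation by a root $r$.
The fixed space of $\Phi_0$ is $\R r$, and so $\Phi$ preserves $\R r$.
As $g$ preserves no hole frame, $r$ is a lattice root. This proves the claim.

We may now assume that $\Phi$ preserves $\R1$.
Let $\gamma$ in $\Pi$ have linear part $g$.
Then $\gamma^2$ preserves both cosets in Lemma 4
and permutes the values of $\kappa$ cyclically. This contradicts Lemma 4.
\end{proof}

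By Lemma 5, we can choose frames as in Lemma 3(2).
We call these frames and their roots {\it special}.
The 16 special roots in $T_\infty$ lie in two orthogonal planes $P_1$ and $P_2$,
and form a regular octagon in each, with the two kinds alternating.
The other 32 roots are the vectors $(r_1+r_2)/\sqrt2$,
where $r_1\in P_1$ and $r_2\in P_2$ are roots of the same kind.

\begin{lemma}
The group $\Phi$ preserves the line of a root that is not special.
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ preserves $w=P_1$.
Then transport takes $w_a$ to $w_b$ along every main edge $(a,b)$,
or takes $w_a$ to $w_b^\perp$ along every main edge.
In either case, (R2) gives $\rho_vw'=w$ for every $v$ in the frame of a hole.
Thus $P_1$ is invariant under all even sign changes in this frame,
and so is spanned by two of its roots.
This is false if the frame is not special.

Hence some element $g$ of $\Phi$ interchanges $P_1$ and $P_2$.
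Let $\Phi'$ be the subgroup of $\Phi$ preserving both planes.
An element $h$ of $\Phi'$ that rotates both planes is trivial on one of them,
since it has a fixed vector.
It is then trivial on both, since $hghg^{-1}$ has a fixed vector.
So the determinants on the two planes embed $\Phi'$ in $\Z_2^2$,
and embed $\Phi$ in a dihedral group of order eight.

The elementary abelian group $\Phi'$ acts on $P_1$ by symmetries of a square,
and so preserves a root line $\ell$ in $P_1$.
The plane $\ell+g\ell$ and its orthogonal complement are preserved by $\Phi$.
Each is spanned by two roots of the same kind, one in $P_1$ and one in $P_2$.
On each, an element of $\Phi-\Phi'$ acts as a quarter turn or as a reflection in a diagonal.
If quarter turns occurred on both planes, they would come from elements of order four.
Such an element is unique up to inversion, and so it would have no fixed vector.
Hence $\Phi$ preserves the diagonals of one of the planes,
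and these are spanned by roots that are not special.
\end{proof}

\begin{theorem}
The group $G_{2,2}$ has no torsion-free subgroup of index $2304$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ is such a subgroup, and let $w$ be the line given by Lemma 6.
No value of the field $\theta$ of $w$ is special.
The cross edges with special frame form one family,
whose segments are those with special frame.

Assume first that $w$ is spanned by a lattice root.
We may take $w=\R1$, with special frames $\cE_+$ and $\cH_i$.
Then $\kappa$ takes only the values $j$ and $k$,
and so the special family is not of type I or II.
If it were of type III, then $\kappa$ would change along a special segment
joining the two squares of a special cross polytope, and this segment would have type IV.
Thus the special family has type IV,
and $\kappa$ changes along every segment of frame $\cE_+$.

It follows that $\kappa$ is a function on $\cO/\cO(1+i)$,
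a group of order four whose nonzero elements are the three lattice frames.
By Lemma 4, $\kappa$ is constant along $\cE_0$, and hence changes along $\cE_-$.
So the segments of frame $\cE_0$ form a single family, of type I or II.
In either case,
$$\theta(x+1+i)=\rho_1\rho_i\theta(x)\neq\theta(x).$$
But $x$ and $x+1+i$ have the same $\kappa$,
and are opposite vertices of a special cross polytope, which has type IV.
This is a contradiction.

Now assume that $w$ is spanned by a hole root.
Apply Lemma 3(1) to the frame containing $w$.
Its field omits the special lattice frame,
and so the frame of $\theta$ is constant along special segments.
Let $c$ be a hole with special frame $\{\pm v_1,\ldots,\pm v_4\}$,
where $v_1,v_2\in P_1$ and $v_3,v_4\in P_2$.
Then $w$ and $w'$ are spanned by vectors $\pm v_1\pm v_2\pm v_3\pm v_4$,
whose frames are distinguished by the parity of the number of minus signs.

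The triangles with base $(\infty,c)$ have special directions.
Applying the statement about special segments at their apexes,
we find that $w$ and $\rho_{v_r}w'$ lie in the same frame for each $r$.
Hence $w'=\rho_{v_s}w$ for some $s$, say $s=1$.
By (R2), the line $\theta(c+v_2/\sqrt2)$ makes the same angle
with $w$ and with $\rho_{v_2}\rho_{v_1}w$.
But this line is spanned by a vector $v_a\pm v_b$ with $a\leq2<b$,
and so it is perpendicular to exactly one of them.
This contradiction completes the proof.
\end{proof}

\section{Torsion-Free Subgroups of Index 96}

In this section, $G=G_{3,2}$ and $L=U\perp A_2\perp A_2$.
We shall find a closed hypersurface whose Euler characteristic is both even and odd.
Euler characteristics of even-dimensional suborbifolds were used
to bound degrees of manifold covers in [2],
and the signature theorem was applied to hyperbolic manifolds in [11].

The quadratic space $L/2L$ has 30 maximal totally singular subspaces.
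They fall into two sets of 15,
which are interchanged by the orientation reversing elements of $N$.
Let $\Omega$ be the set containing $L'/2L$.
The group $G^+=G\cap N$ is the stabilizer of a point of $\Omega$,
and $\phi$ reverses orientation.
Hence $G^+$ is the orientation preserving subgroup of $G$.

\begin{lemma}
There are exactly two $G^+$-orbits of points of $H^5$ whose stabilizer in $G^+$
has order divisible by $32$. Each of these stabilizers has only one fixed point.
\end{lemma}
\begin{proof}
Let $r,s$ be simple roots of a summand $A_2$.
Vinberg's algorithm [18], started at $e$, gives the vectors $s-r$, $r$, $e-r-s$
for each summand, together with $f-e$.
Hence $N$ is the Coxeter group $[6,3,3,3,3,6]$ extended by its diagram symmetry.
Its polytope is a pyramid with one ideal vertex and nine actual vertices,
of types $G_2A_1G_2$, $A_1A_3A_1$, $A_5$, $G_2A_2A_1$, $G_2A_3$, and $A_1A_4$.
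The first three are fixed by the symmetry, and the others occur in pairs.

Every finite subgroup of $N$ is conjugate into the stabilizer of one of these vertices.
The orientation preserving parts of the stabilizers have orders
288, 96, 720, 72, 144, and 120.
Only the first two, $B_1$ and $B_2$, have order divisible by 32.
Their Sylow 2-subgroups have only one fixed point,
since they contain the even products of five orthogonal reflections in the first case,
and the Klein four-group in $W(A_3)$ and the half-turn in $W(A_1A_1)$ in the second.
So the orbits to be counted correspond to the orbits of odd size
of $B_1$ and of $B_2$ on $\Omega$. We show that each group has just one.

A rotation of order three in a root lattice $A_2$ fixes no point of $\Omega$.
Indeed, an invariant subspace splits along $A_2/2A_2$ and its complement,
and these have Witt indices 0 and 1.

Three elements of $\Omega$ contain $e$ and three others contain $f$.
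These six fall into $B_1$-orbits of even size,
since $B_1$ preserves $\{e,f\}$ and some element interchanges $e$ and $f$.
A subspace in $\Omega$ invariant under a product of rotations of order three in both summands
splits along $U/2U$ and its complement, and so contains $e$ or $f$.
Hence the subgroup $\Z_3^2$ of $B_1$ acts simply transitively on the other nine.

The group $B_2$ contains the alternating subgroup of $W(A_3)$.
So an odd orbit has size three and is fixed pointwise by $\rho_r\rho_{r'}$,
where $r,r'$ are orthogonal roots of $A_3$.
A subspace in $\Omega$ does not contain $r$, and so is not orthogonal to $r$.
If it is invariant under $\rho_r\rho_{r'}$, it therefore contains
a nonzero singular vector in the span of $r$ and $r'$, namely $r+r'$.
Only three elements of $\Omega$ contain this vector.
Hence $B_2$ has at most one odd orbit, and it has one since $|\Omega|$ is odd.
\end{proof}

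\begin{theorem}
The group $G_{3,2}$ has no torsion-free subgroup of index $96$
that is not contained in $N$.
\end{theorem}
\begin{proof}
Let $\epsilon:G\to\{\pm1\}$ be the orientation character.
The elements of $G-G^+$ are rational similitudes divided by $\sqrt2$,
and so they fix no rational point at infinity.
Hence there is a smooth function $h$ on $H^5$, with $h\circ g=\epsilon(g)h$ for $g$ in $G$,
that is equal to $\pm1$ on the horoballs over the cusps of $H^5/G$.

We claim that $h$ can be chosen with 0 as a regular value.
Let $B$ be the stabilizer of a point $x$, and let $s$ be the dimension of its fixed set in $H^5$.
The possible 1-jets of $h$ at $x$ form a space of dimension $s+1$.
This is clear if $B\subset G^+$.
Otherwise, conjugation in $\Q(\sqrt2)$ multiplies the matrix of each $g$ by $\epsilon(g)$.
So the subspace of $V\otimes\R$ on which $B$ acts by $\epsilon$
has the same dimension, $s+1$, as the fixed subspace, and it is tangent to $H^5$ at $x$.
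The points with stabilizer $B$ form a manifold of dimension $s$,
and there are finitely many conjugacy classes of such $B$.
By Sard's theorem, a generic perturbation of $h$ away from the horoballs
has nowhere vanishing 1-jet. This proves the claim.

Suppose that $\Gamma$ is a subgroup as in the statement, and let $\Sigma=h^{-1}(0)/\Gamma$.
Then $\Sigma$ is a closed 4-manifold.
It is orientable, since an element of $\Gamma$ reverses the orientation of $H^5$
exactly when it reverses the gradient of $h$.
The sum of the tangent bundle of $\Sigma$ and two line bundles is a flat bundle,
with fiber $V\otimes\R$.
Hence the real Pontryagin class of $\Sigma$ vanishes, and so does its signature.
Therefore $\chi(\Sigma)$ is even.

Let $\Gamma^+=\Gamma\cap G^+$, which has index 96 in $G^+$.
Let $Y$ be the set $\{h\geq0\}$ with small open horoballs removed.
Then $Y/\Gamma^+$ is a compact 5-manifold
whose boundary consists of a double cover of $\Sigma$ and some flat manifolds.
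Its Euler characteristic is half that of its boundary, and so is $\chi(\Sigma)$.

Triangulate $Y$ invariantly under $G^+$,
so that the stabilizer of each simplex fixes it pointwise.
A $G^+$-orbit of simplices with stabilizer $B$ contributes $\pm96/|B|$ to $\chi(Y/\Gamma^+)$.
This number is odd only for the orbits of points in Lemma 7.
We have $h\neq0$ at these points, since otherwise
the gradient of $h$ would be a nonzero vector fixed by $B$.
The map $\phi$ permutes these points and changes the sign of $h$,
and so exactly one of the two orbits lies in $Y$.
Thus $\chi(\Sigma)$ is odd, which is a contradiction.
\end{proof}

\section{The Minimum Volume}

We can now prove our main result.

\begin{theorem}
The minimum volume of an open arithmetic hyperbolic 5-manifold,
orientable or not, is $7\zeta(3)/4$.
Every such manifold of minimum volume is commensurable with $H^5/\Gamma^5$.
\end{theorem}
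\begin{proof}
By Theorem 1, we may assume that $D=1$ and $S=\{q\}$ with $q=2$ or 3.
The exceptional groups $\Gamma$ in Lemma 2 are not contained in $N$,
and so they are excluded by Theorems 2 and 3.
Hence the volume is at least $13\zeta(3)/4$ if $q=3$,
and at least $7\zeta(3)/4$ if $q=2$, which is the class of $\Gamma^5$.
The manifold constructed in \S9 of [16] has volume $7\zeta(3)/4$,
and its group is a subgroup of $\Gamma^5$ of finite index.
\end{proof}

By Theorem 4 and the bound of Kellerhals [10],
an open hyperbolic 5-manifold of volume less than $7\zeta(3)/4$
would have to be nonarithmetic and have at most five cusps.
We have not excluded such a manifold,
nor have we determined all the manifolds that attain the minimum in Theorem 4.
The closed case also remains open.
The smallest closed arithmetic 5-orbifolds are described in [6].

\vspace{.2in}
\centerline{References}

\begin{enumerate}
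\item M. Belolipetsky and V. Emery,
On volumes of arithmetic quotients of ${\rm PO}(n,1)^\circ$, $n$ odd,
{\it Proc. London Math. Soc.} {\bf 105} (2012), 541-570.

\item M. Belolipetsky and V. Emery, Hyperbolic manifolds of small volume,
{\it Doc. Math.} {\bf 19} (2014), 801-814.

\item A. Borel and G. Prasad,
Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups,
{\it Publ. Math. IH\'ES} {\bf 69} (1989), 119-171.

\item F. Bruhat and J. Tits,
Sch\'emas en groupes et immeubles des groupes classiques sur un corps local II,
{\it Bull. Soc. Math. France} {\bf 115} (1987), 141-195.

\item T. Chinburg, E. Friedman, K. N. Jones, and A. W. Reid,
The arithmetic hyperbolic 3-manifold of smallest volume,
{\it Ann. Scuola Norm. Sup. Pisa} {\bf 30} (2001), 1-40.

\item V. Emery and R. Kellerhals,
The three smallest compact arithmetic hyperbolic 5-orbifolds,
{\it Algebr. Geom. Topol.} {\bf 13} (2013), 817-829.

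\item B. Everitt, J. G. Ratcliffe, and S. T. Tschantz,
Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel,
{\it Math. Ann.} {\bf 354} (2012), 871-905.

\item T. Hild, The cusped hyperbolic orbifolds of minimal volume in dimensions less than ten,
{\it J. Algebra} {\bf 313} (2007), 208-222.

\item G. Italiano, B. Martelli, and M. Migliorini,
Hyperbolic 5-manifolds that fiber over $S^1$,
{\it Invent. Math.} {\bf 231} (2023), 1-38.

\item R. Kellerhals, Volumes of cusped hyperbolic manifolds,
{\it Topology} {\bf 37} (1998), 719-734.

\item D. D. Long and A. W. Reid, On the geometric boundaries of hyperbolic 4-manifolds,
{\it Geom. Topol.} {\bf 4} (2000), 171-178.

\item G. L. Nipp, {\it Quaternary Quadratic Forms}, Springer-Verlag, New York, 1991.

\item O. T. O'Meara, {\it Introduction to Quadratic Forms}, Springer-Verlag, Berlin, 1963.

\item G. Prasad, Volumes of $S$-arithmetic quotients of semi-simple groups,
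{\it Publ. Math. IH\'ES} {\bf 69} (1989), 91-117.

\item J. G. Ratcliffe and S. T. Tschantz, The volume spectrum of hyperbolic 4-manifolds,
{\it Experimental Math.} {\bf 9} (2000), 101-125.

\item J. G. Ratcliffe and S. T. Tschantz, Integral congruence two hyperbolic 5-manifolds,
{\it Geom. Dedicata} {\bf 107} (2004), 187-209; arXiv:math/0308125.

\item J. Tits, Reductive groups over local fields,
{\it Proc. Sympos. Pure Math.} {\bf 33}, Part 1 (1979), 29-69.

\item E. B. Vinberg, On groups of unit elements of certain quadratic forms,
{\it Math. USSR-Sbornik} {\bf 16} (1972), 17-35.
\end{enumerate}
\end{document}
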